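\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Matrix Kac polynomials in two variables\\ and the Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The points at which a square matrix-valued Gaussian power series is singular repel one another, and form a Pfaffian or determinantal process. Their analogues in $d$ variables are the points at which an $(n+d-1)\times n$ matrix loses rank. We prove that for $n\to\infty$ these have a local limit which is independent of the distribution of the entries, and that for $d=2$ this limit is exactly Poisson. For real coefficients, the real points and the complex conjugate pairs become independent Poisson processes. A closed form for the two point function of complex Gaussian pencils shows repulsion for $d=1$, no correlation for $d=2$, and attraction for all $d\ge3$.
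\end{abstract}

\section{Introduction}
The exact theory of the zeros of Gaussian power series in one variable is by now well developed. With complex coefficients the zeros are determinantal \cite{PV05}, as are those of the determinant of a matrix-valued series \cite{Kr09}. With real coefficients, Forrester \cite{Fo10} deduced a Pfaffian structure from results on truncated orthogonal matrices \cite{KSZ10}. In the scalar case a direct derivation followed \cite{MS13}, and then the exact persistence exponent of the Kac polynomial \cite{PS18,FTZ22}. Square Gaussian pencils $A_0+zA_1$ have the same structures, and for large matrices their local statistics are those of the Ginibre ensembles \cite{Kr09,FM12}. These statistics are also universal for the eigenvalues of matrices with independent entries (see e.g.~\cite{TV15,MO23}).

Our aim is to find what replaces them in several variables. The basic example is the matrix Kac polynomial
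\begin{equation}\label{kac}
M(z_1,z_2)=\sum_{j,k=0}^N A_{jk}\,z_1^jz_2^k,\qquad 1\le N\le\infty,
\end{equation}
where the $A_{jk}$ are $(n+1)\times n$ matrices and all their entries are independent and identically distributed (i.i.d.). A point $z$ is an \emph{eigenvalue} if $M(z)v=0$ for some $v\ne0$. In $d$ variables, the shape which gives isolated eigenvalues is $(n+d-1)\times n$. Such rectangular multiparameter eigenvalue problems occur in Heine--Stieltjes theory \cite{BSS07} and in system identification \cite{HKP22}. For a linear pencil, the number of real eigenvalues decides the rank of an associated real tensor, and its mean is studied in \cite{BER24}. For random degeneracy loci of a bundle of fixed rank see \cite{BCLM26}. The closest work on correlations is that of Bleher, Shiffman and Zelditch \cite{BSZ00,BSZ01} on $d$ scalar Gaussian equations of large degree, which is the case $n=1$. They found that the normalized two point function behaves as $\frac{d+1}4r^{4-2d}$ at small distance $r$. We know of no earlier result on the local statistics for $d\ge2$ and $n\to\infty$.

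We will show that the eigenvalues of (\ref{kac}) are asymptotically \emph{independent}. At the scale of their spacing they converge to a Poisson process, for any centred real coefficient distribution with finite moments, random signs included. In random matrix theory Poisson statistics in the bulk are normally a sign of localization. There is none here, since the matrices are dense and, in the Gaussian case, the law of an eigenvector is rotation invariant. The cause is instead an algebraic identity special to two variables. If a pencil has an eigenvalue at the origin, then after a change of basis it is the matrix on the left of
\begin{equation}\label{key}
\begin{bmatrix}M'(z)& z_1b_1+z_2b_2\end{bmatrix}
\quad\longmapsto\quad
\begin{bmatrix}0&-z_2&z_1\\ M'(z)&b_1&b_2\end{bmatrix}.
\end{equation}
The matrix on the right has the same eigenvalues, except that the origin has been deleted. Under the Kac--Rice weight it behaves like an \emph{unconditioned} pencil of the next size. So conditioning on one eigenvalue leaves the others unaffected, and this property characterizes the Poisson process \cite{Me67}.

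Section 2 specifies the ensembles, states the results and recalls the known facts we need. In Section 3 we construct the limit process and prove its universality for every $d$. Section 4 identifies it for $d=2$, using (\ref{key}) and a version of (\ref{key}) for conjugate pairs. The two point function is computed in Section 5, and Section 6 gives the explicit consequences for (\ref{kac}) and for truncated orthogonal matrices.

\section{Preliminary results}
\subsection{Specification of the ensembles and of the results}
Let $f$ be a random function, holomorphic on a fixed neighbourhood of $p\in\C^d$. Assume that $\E f=0$ and that $\sup|f|$ has finite moments of all orders. Put $k(z,w)=\E f(z)\overline{f(w)}$. Assume that $k(p,p)>0$ and that the matrix $g_{ab}=\partial_a\bar\partial_b\log k(z,z)|_{z=p}$ is positive definite. Choose a matrix $\Theta$ with $\sum g_{ab}(\Theta\zeta)_a\overline{(\Theta\zeta)_b}=|\zeta|^2$. There are two cases:
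\begin{itemize}
\item $\K=\R$: the point $p$ is real, $f(\bar z)=\overline{f(z)}$, and $\Theta$ is chosen real;
\item $\K=\C$: $|\E f(p)^2|<\E|f(p)|^2$.
\end{itemize}
Let $M_n$ be the $(n+d-1)\times n$ matrix whose entries are independent copies of $f$.

Test functions $\varphi$ are nonnegative, continuous and compactly supported. We write $\Xi(\varphi)\in[0,\infty]$ for the sum of $\varphi$ over the eigenvalues of a matrix function. Convergence of eigenvalues means convergence in distribution, that is, convergence of $\E e^{-\Xi(\varphi)}$ for every $\varphi$.

\begin{theorem}\label{T1}
For every $d$, the eigenvalues $\zeta$ of $M_n(p+\Theta\zeta/\sqrt n)$ converge as $n\to\infty$ to a point process $\Xi_{d,\K}$ on $\C^d$ which depends only on $d$ and $\K$.
\end{theorem}

\begin{theorem}\label{T2}
The process $\Xi_{2,\C}$ is Poisson on $\C^2$ with density $1/\pi^2$. The process $\Xi_{2,\R}$ is the union of a Poisson process on $\R^2$ with density $1/(2\pi)$, an independent Poisson process on $\{\zeta\in\C^2:\operatorname{Im}\zeta_1>0\}$ with density $1/\pi^2$, and the complex conjugate of the latter.
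\end{theorem}

The reference ensemble is the \emph{Gaussian pencil} $G_n(z)=A_0+z_1A_1+\cdots+z_dA_d$. Here the $A_a$ are independent $(n+d-1)\times n$ standard Gaussian matrices over $\K$.

\begin{theorem}\label{T3}
For the complex Gaussian pencil, the normalized two point function $\rho_{(2)}/(\rho_{(1)}\rho_{(1)})$ at $\zeta/\sqrt n$ and $\omega/\sqrt n$, with $r=|\zeta-\omega|>0$, converges to
\begin{equation}\label{gd}
g_d(r)=\sum_{0\le 2j\le d-1}\frac{(d-1)!}{(d-1-2j)!}\,r^{-4j}
-\mathbf 1_{d\ {\rm odd}}\,\frac{(d-1)!}{r^{2d-2}}\,e^{-r^2}.
\end{equation}
\end{theorem}

\subsection{Regular matrix functions}
The system $M(z)v=0$ consists of $n+d-1$ equations for $(z,[v])\in\C^d\times\C P^{n-1}$. For $|v|=1$ its Jacobian matrix is
\[
J=\big[\,M(z)|_{v^\perp},\ \partial_1M(z)v,\dots,\partial_dM(z)v\,\big].
\]
Call $M$ \emph{regular} if $J$ is invertible at every solution. Each eigenvalue is then isolated and has a one dimensional kernel. We use two standard facts.

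(R1) \emph{If $M_j\to M$ locally uniformly and $M$ is regular, then $\Xi(\varphi)$ converges.} This follows from the inverse function theorem and the compactness of $\C P^{n-1}$.

(R2) \emph{Let $M_t$ depend affinely on $t\in\C^q$. If the derivative of $M_t(z)v$ in $(t,z,v)$ is onto at every solution, then $M_t$ is regular for almost every $t\in\K^q$.} Indeed, the solutions form a complex manifold, and the exceptional $t$ are the critical values of its projection to $\C^q$. These lie in a countable union of complex submanifolds of positive codimension, and each of those meets $\K^q$ in a null set.

\subsection{Gaussian pencils and the hard edge}
The Kac--Rice formula \cite[Ch.~6]{AW09} gives the mean sum of a function $F(z,G_n)\ge0$ over the eigenvalues of $G_n$ as
\begin{equation}\label{KR}
\int dz\int dv\ p_{z,v}\ \E\big[\,|\det J|^\beta F(z,G_n)\ \big|\ G_n(z)v=0\,\big],
\end{equation}
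where $p_{z,v}$ is the density of $G_n(z)v$ at $0$. For the real eigenvalues of a real pencil, $z\in\R^d$, $v\in\R P^{n-1}$ and $\beta=1$. For its nonreal eigenvalues, and for a complex pencil, $z\in\C^d$, $v\in\C P^{n-1}$ and $\beta=2$. The two projective spaces have volumes $\pi^{n/2}/\Gamma(n/2)$ and $\pi^{n-1}/(n-1)!$. The inner integral in (\ref{KR}), once normalized, defines the law of $G_n$ \emph{conditioned on an eigenvalue at $z$}. As a subset of $\C P^d$ the spectrum is invariant in law under $O(d+1)$ or $U(d+1)$, according as $\K=\R$ or $\C$, and this group carries the conditioned laws into one another.

Let $\sigma_1\le\dots\le\sigma_s$ be the singular values of an $(s+d-1)\times s$ standard Gaussian matrix over $\K$, and put $\lambda_i=\sqrt s\,\sigma_i$. By \cite[Theorem 1]{RR09}, for each fixed $k$ the vector $(\lambda_1,\dots,\lambda_k)$ converges in law as $s\to\infty$, and its limit has positive entries. Moreover
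\begin{equation}\label{eps}
\varepsilon_l:=\sum_{i>l}\lambda_i^{-2}\qquad\text{satisfies}\qquad \E\,\varepsilon_l\le\frac1{l-1}\quad(l\ge2).
\end{equation}
To see this, delete $l$ columns and call the result $A'$. Interlacing gives $s\varepsilon_l\le\Tr(A'^*A')^{-1}$. The mean of this trace is $(s-l)/(l+d-2)$ over $\R$ and $(s-l)/(l+d-1)$ over $\C$. By Fatou's lemma (\ref{eps}) also holds for the limit $s=\infty$.

\section{Universality of the local statistics}
Throughout this section $\Omega$ is the open polydisc about $0$ of a fixed, arbitrary radius $R$, and $\zeta\cdot\bar\omega=\sum\zeta_a\bar\omega_a$.

\subsection{Construction of the limit}
Let $D_s$ be the $(s+d-1)\times s$ matrix made of $d-1$ zero rows followed by $\operatorname{diag}(\sigma_1,\dots,\sigma_s)$. Number its rows $2-d,\dots,s$. Let $V_s$ be Haar distributed on $O(s)$ or $U(s)$.

\begin{proposition}\label{P4}
Let $Y=Y^{(s)}$ be a random $(s+d-1)\times s$ holomorphic matrix on $\Omega$ with Taylor coefficients in $\K$. Suppose that its rows $Y_i$ are independent and symmetrically distributed, that $\E|Y_i(\zeta)|^2\le C$ uniformly, and that for fixed $i,j,\zeta,\omega$
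\begin{equation}\label{gram}
Y_i(\zeta)Y_j(\omega)^*\to\delta_{ij}\,\zeta\cdot\bar\omega\qquad\text{in probability as }s\to\infty.
\end{equation}
If $D_s,Y,V_s$ are independent, then the eigenvalues of $D_s+YV_s$ converge on $\Omega$ to a point process $\Xi_{d,\K}$ which does not depend on $Y$.
\end{proposition}

\begin{proof}
We expand in mutually orthogonal minors, a device used for characteristic polynomials in \cite{BCG22}. Put $X=\sqrt s\,YV_s$. Its law is unchanged by flipping the sign of any row or column, so distinct minors of $X(\zeta)$ are orthogonal in $L^2$. Its columns are exchangeable. The Cauchy--Binet formula and Hadamard's inequality therefore give, for $|I|=|I'|=q$,
\begin{equation}\label{minor}
\E|\det X_{I,I'}(\zeta)|^2=s^q\binom sq^{-1}\E\det(Y_IY_I^*)\le (eC)^q\,q!,
\end{equation}
where $Y_I$ consists of the rows in $I$. The first $l$ columns of $\sqrt sV_s$ have the law of $\Gamma(\Gamma^*\Gamma/s)^{-1/2}$, with $\Gamma$ an $s\times l$ standard Gaussian matrix. So by (\ref{gram}), any fixed finite set of entries $X_{ij}$ converges in law to the functions $\sum_a\zeta_aB_{a,ij}$, where the $B_{a,ij}$ are independent standard Gaussians over $\K$. Here and below, the mean value inequality turns pointwise $L^2$ bounds into locally uniform bounds, and so gives tightness.

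Fix $k$. For $i,j\le k$ define, with $\lambda_I=\prod_{i\in I}\lambda_i$,
\begin{equation}\label{series}
\Delta=\sum_{I\subset(k,s]}\frac{\det X_{I,I}}{\lambda_I},\qquad
\Delta_{ij}=\sum_{I\subset(k,s]}\frac{\det X_{\{i\}\cup I,\{j\}\cup I}}{\lambda_I}.
\end{equation}
Where $\Delta\ne0$, the eigenvalues of $\sqrt sD_s+X$ are those of its $(k+d-1)\times k$ Schur complement
\begin{equation}\label{schur}
\big[\lambda_j\delta_{ij}+\Delta_{ij}/\Delta\big]_{i,j\le k}.
\end{equation}
Condition on the $\lambda_i$, and let $l\ge k$. By (\ref{minor}), the terms of either series with $\max I>l$ have a sum of mean square at most $C'\varepsilon_lH$. Here, for a constant $c$ and any integer $r$,
\[
H=\sum_{I\subset[1,s]}\frac{c^{|I|}|I|!}{\lambda_I^2}=\int_0^\infty e^{-u}\prod_i(1+cu\lambda_i^{-2})\,du
\le\int_0^\infty e^{-u(1-c\varepsilon_r)}(1+cu\lambda_1^{-2})^r\,du .
\]
By (\ref{eps}), $H$ is tight in $s$. Hence these tails tend to $0$ in probability as $l\to\infty$, uniformly in $s\le\infty$ and $k\le l$.

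This has two consequences. First, $(\lambda_1,\dots,\lambda_k,\Delta,\Delta_{ij})$ converges in law to the same quantities formed from the limiting $\lambda_i$ and $X=\sum\zeta_aB_a$. Second, taking $l=k$, the probability that $|\Delta-1|<1/2$ on a given compact set tends to $1$ as $k\to\infty$, uniformly in $s\le\infty$.

In the limit, the matrix (\ref{schur}) is almost surely regular where $\Delta\neq0$. Indeed it is injective at $\zeta=0$, and elsewhere (R2) applies with the parameters $B_{a,ij}$, $i,j\le k$, which enter only through the additive term $\sum\zeta_aB_{a,ij}$. Now apply (R1), letting $s\to\infty$ and then $k\to\infty$. We find that $\Xi(\varphi)$ is tight and that $\E e^{-\Xi(\varphi)}$ has a limit independent of $Y$.

By the singular value decomposition of $A_0$, the Gaussian pencil $G_s(\zeta/\sqrt s)$ is the case $Y=s^{-1/2}\sum\zeta_aA_a$. It has finitely many eigenvalues and is defined on all of $\C^d$. Tightness then shows that the limit is the Laplace functional of a point process on $\C^d$.
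\end{proof}

In the coordinate $\zeta=\sqrt n\,z$, every rigid motion $\zeta\mapsto U\zeta+\zeta_0$ defined over $\K$ is a locally uniform limit of elements of $O(d+1)$ or $U(d+1)$. Hence $\Xi_{d,\K}$ is invariant under these motions.

\subsection{The common kernel of the rows}
Following an idea of Tao and Vu \cite{TV10} for the least singular value, we will restrict the last few rows of $M_n$ to the common kernel of the others and use the central limit theorem. The additional task here is to control how that kernel moves with $\zeta$.

Multiply $f$ by $\sqrt{k(p,p)}/k(z,p)$ and change coordinates. We may then assume that $p=0$, $\Theta=I$ and $k(z,0)=1$, so that $f(0),\partial_1f(0),\dots,\partial_df(0)$ are orthonormal in $L^2$.

Let $\mathcal H$ be the Hilbert space of power series with norm $\|F\|^2=\sum_\alpha(1+|\alpha|)^{2d}R^{2|\alpha|}|F_\alpha|^2$. For vector or matrix coefficients, $|F_\alpha|$ is the Hilbert--Schmidt norm. Cauchy--Schwarz gives $\sum R^{|\alpha|}|F_\alpha|\le C\|F\|$. Thus evaluation on $\Omega$ is uniformly bounded, and Young's convolution inequality gives $\|FG\|\le C\|F\|\|G\|$. Write an entry as $f(\zeta/\sqrt n)=\xi_1+u_1(\zeta)$ with $\xi_1=f(0)$. Then
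\begin{equation}\label{entry}
\E u_1=\E\bar\xi_1u_1=0,\qquad
\Big\|\sqrt n\,u_1-\sum_a\zeta_a\partial_af(0)\Big\|=O(n^{-1/2})\ \text{ in every }L^q .
\end{equation}

\begin{lemma}\label{L5}
There are constants $C,K$ such that for $s\ge C$ and $n\ge s^2$ the following holds with probability at least $1-Cs^{-1/3}$. For all $\zeta\in\Omega$, the common kernel of the first $n-s$ rows of $M_n(\zeta/\sqrt n)$ is the range of $\Phi(\zeta)=P+T(\zeta)$. Here $P$ is an orthogonal projection of rank $s$, $T=(I-P)TP$, $T(0)=0$, $\|T\|\le K$, all coefficients are in $\K$, and for all $\zeta,\omega\in\Omega$
\begin{equation}\label{frame}
|\Tr T(\omega)^*T(\zeta)-\zeta\cdot\bar\omega|\le Cs^{-1/3},\qquad |T(\omega)^*T(\zeta)|^2\le Cs^{-1/3}.
\end{equation}
The same holds if each row, given its $n-m$ predecessors, has a density $w$ with respect to its original law such that $\E(w-1)^2=O(1/m)$.
\end{lemma}

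\begin{proof}
We add the rows one at a time, starting from $P=I$, $T=0$. Take $K^2=1+\sum_a\|\zeta_a\|^2$.

\emph{One step.} Suppose that $P$ has rank $m>s$ and $\|T\|\le K$. Let $\xi+u(\zeta)$ be the next row; expectations refer to this row alone. Define the column $a=P\xi^*$ and the row $\delta=\xi T+u\Phi$, so that $(\xi+u)\Phi=a^*+\delta$. By (\ref{entry}) and $PT=0$,
\begin{equation}\label{means}
\E\,aa^*=P,\qquad \E\,a\delta=0 .
\end{equation}
Consider the four quantities
\begin{equation}\label{four}
\|Ta\|,\qquad\|\delta\|,\qquad\|\delta a\|,\qquad m^{-1/2}\big||a|^2-m\big| .
\end{equation}
Each is the norm of a centred linear or quadratic form in the independent entries of the row. Burkholder's inequality in Hilbert space, used once or twice, bounds the moments of such a form by the Hilbert--Schmidt norm of its coefficients. Since $\|T\|$ and $n^{-1/2}\|\Phi\|$ are bounded, all four quantities are bounded in every $L^q$. Call the step \emph{good} if all four are at most $m^{\epsilon}$, with $\epsilon=1/20$. This fails with probability $O(m^{-10})$.

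In a good step $|a|^2+\delta a$ is invertible in $\mathcal H$. Put
\[
P'=P-\frac{aa^*}{|a|^2},\qquad h=\frac{\delta P'}{|a|^2+\delta a}=\frac\delta m+O(m^{2\epsilon-3/2}).
\]
The new row annihilates $\Phi(P'-ah)$ and does not annihilate $\Phi a$. Hence the new kernel is the range of $P'+T'$, where
\begin{equation}\label{update}
T'=\big(TP'-(Ta)h\big)-ah .
\end{equation}
The two terms on the right have orthogonal ranges.

Extend a bounded sesquilinear form $[\cdot,\cdot]$ on $\mathcal H$ to matrices by $[F,G]_{jk}=\sum_i[F_{ik},G_{ij}]$. This matrix has trace norm $O(\|F\|\|G\|)$. We need two forms: evaluation, for which $[T,T]=T(\omega)^*T(\zeta)$, and the inner product, for which we write $[T,T]=S$, so that $\Tr S=\|T\|^2$. With $W=(Ta)\delta$, equation (\ref{update}) gives, in trace norm,
\[
[T',T']=P'[T,T]P'+\frac Zm+O(m^{-4/3}),\qquad Z=[\delta,\delta]-[W,T]-[T,W].
\]
For $e=a/|a|$ we have
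\[
\Tr P'[T,T]P'=\Tr[T,T]-[Te,Te],\qquad \Tr(P'SP')^2=\Tr S^2-2|Se|^2+(e^*Se)^2 .
\]
In a good step $\|Te\|$ and $|Se|$ are $O(m^{\epsilon-1/2})$, and $Z=O(m^{2\epsilon})$. Therefore
\begin{align}
\Tr[T',T']-\Tr[T,T]&=m^{-1}\big(\Tr Z-[Ta,Ta]\big)+O(m^{-4/3}),\label{i1}\\
\Tr S'^2-\Tr S^2&=2m^{-1}\big(\Tr SZ-|Sa|^2\big)+O(m^{-4/3}).\label{i2}
\end{align}
The expressions in parentheses are defined whether or not the step is good, and are bounded in every $L^q$. From (\ref{entry}) and (\ref{means}) we get $\E W=0$, $\E[Ta,Ta]=\Tr[T,T]$, $\E|Sa|^2=\Tr S^2$, and, in trace norm,
\[
\E Z=[T,T]+\E[u_1,u_1]\,P+O(1/n).
\]
So the leading terms in (\ref{i1}) and (\ref{i2}) have means $\E[u_1,u_1]+O(m^{-2})$ and $O(m^{-2})$ respectively. Their variances are $O(m^{-2})$.

\emph{Summation.} Run $m$ from $n$ down to $s+1$, and stop if a step is not good or $\|T\|$ exceeds $K$. Some step before stopping fails to be good with probability $O(s^{-9})$. The error terms sum to $O(s^{-1/3})$. By Doob's inequality, the martingale parts of (\ref{i1}) and (\ref{i2}) stay below $s^{-1/3}$ except with probability $O(s^{-1/3})$. This holds for all $\zeta,\omega$ at once: our estimates are uniform over forms of norm at most one, so they apply to $\Tr T(\omega)^*T(\zeta)$ as an element of the Hilbert space $\mathcal H\otimes\overline{\mathcal H}$.

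By (\ref{entry}), $n\E[u_1,u_1]=\sum_a[\zeta_a,\zeta_a]+O(n^{-1/2})$. Outside the exceptional events we therefore have $\|T\|^2\le K^2-1+O(s^{-1/3})$ throughout, and the process does not stop. At the end, the first bound in (\ref{frame}) holds and $\Tr S^2=O(s^{-1/3})$. The second bound follows from $0\le T(\zeta)^*T(\zeta)\le CS$ and Cauchy--Schwarz.

Finally, suppose a density $w$ is inserted. By Cauchy--Schwarz, the means of the leading terms change by $O(m^{-3/2})$, their variances remain $O(m^{-2})$, and a step fails with probability $O(m^{-5})$. The argument is unaffected.
\end{proof}

\subsection{Delocalization of the kernel}
\begin{lemma}\label{L6}
Fix $s,\zeta,\omega$, and let $P_\zeta$ be the orthogonal projection onto the common kernel of the first $n-s$ rows at $\zeta$. As $n\to\infty$, $\max_i(P_\zeta)_{ii}\to0$ in probability. If $\K=\C$, then also $\Tr P_\zeta\overline{P_\omega}\to0$ in probability.
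\end{lemma}

\begin{proof}
Both quantities decrease as rows are added, so it suffices to treat the first $n-m_0$ rows, with $m_0=\lceil\log n\rceil$. Normalize the entries at $\zeta$ and at $\omega$ to have variance one. Let $P_1,P_2$ be the two projections at the stage where they have rank $m$. If $r_1,r_2$ are the two values of the next row, then $P_j$ becomes $P_j-a_ja_j^*/|a_j|^2$, with $a_j=P_jr_j^*$. Once $||a_j|^2-m|>m^{3/5}$ at some step, set both quantities below to zero. The probability that this ever happens is $O(m_0^{-9})$.

The entry $l_i=(P_1)_{ii}$ decreases by $|a_{1,i}|^2/|a_1|^2$, where $\E|a_{1,i}|^2=l_i$ and $\E|a_{1,i}|^4\le Cl_i^2$. So one step multiplies the mean of $\sum l_i^2$ by at most $1-2/m+Cm^{-7/5}$. The final mean is $O(m_0^2/n)$.

The quantity $\iota=\Tr P_1\bar P_2=|\bar P_2P_1|^2\le m$ becomes
\[
\iota-\frac{|\bar P_2a_1|^2}{|a_1|^2}-\frac{|P_1\bar a_2|^2}{|a_2|^2}+\frac{|a_2^Ta_1|^2}{|a_1|^2|a_2|^2}.
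\]
The first two numerators have mean $\iota$ and second moment $O(\iota^2)$. If $\K=\C$ there is $\kappa<1$ with $|\E r_{1,i}r_{2,i}|\le\kappa$ for large $n$. Then $a_2^Ta_1$ has mean of modulus at most $\kappa\iota$ and variance $O(\iota)$. So one step multiplies the mean of $\iota$ by at most $1-(2-\kappa^2)/m+Cm^{-7/5}$. The final mean is $O(n(m_0/n)^{2-\kappa^2})$, which tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take $\varphi$ supported in $\Omega$, fix a large $s$, and work on the event of Lemma \ref{L5}. Choose an orthonormal basis over $\K$ of the range of $P$, and so regard $\Phi$ and $T$ as $n\times s$ matrices. The eigenvalues in $\Omega$ are those of the $(s+d-1)\times s$ matrix whose rows are $(\xi+u)\Phi$, with $\xi+u$ running over the remaining rows of $M_n$. The terms $u\Phi$ are $O(n^{-1/2})$ in $L^2$.

Since $\Phi(\zeta)=P_\zeta\Phi(\zeta)$ is bounded, Lemma \ref{L6} shows that its largest row tends to $0$ in probability. If $\K=\C$, it also shows that $\Phi(\omega)^T\Phi(\zeta)\to0$. Along subsequences we may take these limits to hold almost surely on a countable dense set of points, and condition on the first $n-s$ rows. By Montel's theorem, along a further subsequence
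\[
\Phi(\omega)^*\Phi(\zeta)=I+T(\omega)^*T(\zeta)\to I+\Sigma(\omega,\zeta),
\]
where $\Sigma$ obeys the bounds (\ref{frame}). By Lyapunov's central limit theorem and tightness, the reduced matrix converges in law to $A+Y(\zeta)$. Here $A$ is standard Gaussian over $\K$, and $Y$ is independent of $A$, with i.i.d.\ Gaussian rows over $\K$ such that $\E Y_i(\omega)^*Y_i(\zeta)=\Sigma(\omega,\zeta)$. For $\K=\C$ the pseudo-covariances vanish because $\Phi(\omega)^T\Phi(\zeta)\to0$. By (R2) the matrix $A+Y$ is almost surely regular, so by (R1) the eigenvalues converge as well.

Now choose any such $Y$ for each $s$. By Wick's formula, $Y_i(\zeta)Y_j(\omega)^*$ has mean $\delta_{ij}\Tr\Sigma(\omega,\zeta)$ and variance at most $2\sup|\Sigma|^2$. Thus (\ref{frame}) implies (\ref{gram}). The law of $Y$ is invariant under left multiplication by orthogonal or unitary matrices, so the singular value decomposition of $A$ brings $A+Y$ to the form $D_s+YV_s$. By Proposition \ref{P4}, the Laplace functional of $A+Y$ is within $\eta_s$ of that of $\Xi_{d,\K}$, where $\eta_s\to0$ uniformly in the choice of $Y$. Hence
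\[
\limsup_{n\to\infty}\big|\E e^{-\Xi(\varphi)}-\E e^{-\Xi_{d,\K}(\varphi)}\big|\le Cs^{-1/3}+\eta_s ,
\]
and we let $s\to\infty$. \qed

\section{Poisson statistics in two variables}
In this section $d=2$. By Theorem \ref{T1} we need only consider the Gaussian pencil.

\begin{proposition}\label{P7}
Fix $\zeta_0\in\C^2$ and condition $G_n$ on an eigenvalue at $\zeta_0/\sqrt n$. Delete this eigenvalue, and also its conjugate if $\K=\R$. Then the remaining eigenvalues, multiplied by $\sqrt n$, converge to $\Xi_{2,\K}$.
\end{proposition}

The proof occupies the next two subsections, which also give the densities.

\subsection{Deleting a single eigenvalue}
Let $\zeta_0\in\K^2$. By the invariance of $G_n$ and of $\Xi_{2,\K}$ we may take $\zeta_0=0$. By rotating the columns we may take $v$ in (\ref{KR}) to be the last basis vector. The conditioned pencil is then the left side of (\ref{key}). Here $M'$ is an $(n+1)\times(n-1)$ pencil and $b_1,b_2$ are columns, and their standard Gaussian law is reweighted by
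\[
|\det J|^\beta,\qquad J=[\,M'(0),\,b_1,\,b_2\,].
\]
The mean of this weight is $(n+1)!$ over $\C$ and $2^{(n+1)/2}\Gamma(n/2+1)/\sqrt\pi$ over $\R$. So (\ref{KR}) and projective invariance give the densities
\begin{equation}\label{dens}
\frac{n(n+1)}{\pi^2(1+|z|^2)^3}\quad(\K=\C),\qquad\quad
\frac n{2\pi(1+|x|^2)^{3/2}}\quad(\K=\R,\ x\in\R^2).
\end{equation}

Let $N(z)$ be the right side of (\ref{key}). Its first row is the Koszul relation between $z_1$ and $z_2$, familiar from free resolutions of points in the plane \cite[Ch.~3]{Ei05}. For $z\ne0$, this row annihilates $(v',y_1,y_2)$ exactly when $(y_1,y_2)=t(z_1,z_2)$ for some $t$. The other rows then read $M'(z)v'+t(z_1b_1+z_2b_2)=0$. Hence the two sides of (\ref{key}) have the same nonzero eigenvalues. The origin is not an eigenvalue of $N$, because $\det J\ne0$.

Put $s=n+1$. The singular values of an $(s+a)\times s$ Gaussian matrix have density proportional to
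\[
\prod_{i<j}|\sigma_i^2-\sigma_j^2|^\beta\prod_i\sigma_i^{\beta(a+1)-1}e^{-\beta\sigma_i^2/2}.
\]
The weight $|\det J|^\beta$ changes $a=0$ into $a=1$, as in the induced Ginibre ensemble \cite{FBKSZ12}. Thus $J=U\operatorname{diag}(\sigma_i)V^*$, where $U,V$ are independent Haar matrices and the $\sigma_i$ have exactly the law used to define $D_s$.

Multiply the first row of $N(\zeta/\sqrt n)$ by $\sqrt n$ and a random sign, multiply the other rows by $U^*$, and multiply on the right by $V$. The result is $D_s+YV$, with $D_s,Y,V$ independent. The first row of $Y$ is $\pm(0,\dots,0,-\zeta_2,\zeta_1)$. The others are independent copies of $n^{-1/2}(\zeta_1\gamma_1+\zeta_2\gamma_2,0,0)$, with $\gamma_1,\gamma_2$ standard Gaussian rows of length $n-1$. Condition (\ref{gram}) holds exactly when the first row is involved, and by the law of large numbers otherwise. Proposition \ref{P4} now proves Proposition \ref{P7} for $\zeta_0\in\K^2$.

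\subsection{Deleting a conjugate pair}
Let $\K=\R$ and $\eta=|\operatorname{Im}\zeta_0|>0$. Multiplying $(1,\zeta_0/\sqrt n)$ by a phase $1+O(1/n)$ makes its real and imaginary parts orthogonal. So an element of $O(3)$ carries our point to
\[
x=(iy,0),\qquad \sqrt n\,y\to\eta,
\]
and these elements can be chosen to converge, in the coordinate $\zeta$, to a real rigid motion. It therefore suffices to condition at $x$. We will compare the result with the unconditioned pencil $G_{n+2}$.

\medskip\noindent\emph{The conditioned pencil.}
Up to a phase and a real rotation, the eigenvector is supported on the last two coordinates, where it equals $v=(\cos\theta,i\sin\theta)^T$ with $0<\theta\le\pi/4$. Under the uniform law on $\C P^{n-1}$, the variable $\tau=\sin2\theta=(1-|v^Tv|^2)^{1/2}$ has density $(n-1)\tau^{n-2}$. Put
\[
X=y\begin{bmatrix}0&\cot\theta\\-\tan\theta&0\end{bmatrix},\qquad
u=(i\sin\theta,\cos\theta),\qquad
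\ell(z)=\big[-z_2I_2,\ z_1I_2-X\big],
\]
so that $Xv=iyv$, $uX=iyu$ and $\bar uv=0$. Also put
\[
\chi=\det(I+XX^T)=(1-y^2)^2+4y^2/\tau^2 .
\]
The condition in (\ref{KR}) says that the pencil has the form
\begin{equation}\label{pair}
\big[\,M'(z),\ B_1(z_1I_2-X)+z_2B_2\,\big],
\end{equation}
where $M'$ now has $n-2$ columns and $B_1,B_2$ have two. Before reweighting, $M',B_1,B_2$ are independent, $M'$ and $B_2$ are standard, and the rows of $B_1$ are independent Gaussians with covariance $(I+XX^T)^{-1}$. Also $p_{x,v}=(\pi\tau\sqrt\chi)^{-n-1}$. Since $X$ acts as $-iy$ modulo $v$,
\[
|\det J|^2=4y^2\,\big|\det[M'(x),B_1,B_2v]\big|^2 ,
\]
which has mean $4y^2(n+1)!\,(1+y^2)^{n-2}/\chi$. So under the conditioned law, $\tau$ has density proportional to $\tau^{-3}\chi^{-(n+3)/2}$. As $|d\chi|=8y^2\tau^{-3}d\tau$, the integral in (\ref{KR}) is elementary. With $O(3)$ invariance it gives the density of nonreal eigenvalues,
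\begin{equation}\label{densc}
\frac{n(n-1)}{\pi^2(1+|z|^2)^3}.
\end{equation}

For $z\ne x,\bar x$, the kernel of $\ell(z)$ is the image of the injective map $t\mapsto((z_1I_2-X)t,z_2t)$ on $\C^2$. At $x$ the kernel is $\C^2\oplus\C v$. Since $\det J\neq0$, the eigenvalues of
\begin{equation}\label{key2}
\begin{bmatrix}M'(z)&[B_1,B_2]\\0&\ell(z)\end{bmatrix}
\end{equation}
are exactly those of (\ref{pair}) with $x$ and $\bar x$ deleted.

\medskip\noindent\emph{The unconditioned pencil.}
The $(n+3)\times(n+2)$ matrix $G_{n+2}(x)$ almost surely has a unique left null vector in $\C P^{n+2}$. The Kac--Rice formula for this vector therefore decomposes the unconditioned law of $G_{n+2}$. Rotate the rows so that the null vector is $u$, supported on the last two coordinates. The last two rows of the pencil are then
\[
(z_1I_2-X)C_1+z_2C_2=\ell(z)\,C,\qquad C=\begin{bmatrix}-C_2\\C_1\end{bmatrix}.
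\]
Before reweighting, $C_1$, $C_2$ and the block $H(z)$ of the other rows are independent, $C_2$ and $H$ are standard, and the columns of $C_1$ are independent Gaussians with covariance $(I+X^TX)^{-1}$. The matrix $iyI_2-X$ has rank one, norm $2y/\tau$ and row space $\C\bar u$. Hence the weight is
\[
\frac{4y^2}{\tau^2}\left|\det\begin{bmatrix}H(x)\\\bar uC_1\end{bmatrix}\right|^2 .
\]
The entries of $\bar uC_1$ have variance $(1+y^2)/\chi$. So here the density of $\tau$ is proportional to
\[
\tau^{n+1}\,(\tau\sqrt\chi)^{-n-2}\,\tau^{-2}\chi^{-1}=\tau^{-3}\chi^{-(n+4)/2}.
\]

Both densities of $\tau$ converge pointwise, and so in $L^1(0,1)$, to the probability density $4\eta^2\tau^{-3}e^{-2\eta^2(\tau^{-2}-1)}$. It is thus enough to compare the two pencils at a fixed value of $\tau$.

\medskip\noindent\emph{The comparison.}
In (\ref{key2}), multiply the last four columns by $L_0=\operatorname{diag}((I+XX^T)^{1/2},I_2)$. In $G_{n+2}$, write $C=\sqrt n\,[0,L_1]O$ with $O$ orthogonal and $L_1=(CC^T/n)^{1/2}$; then multiply on the right by $O^T$ and divide the last two rows by $\sqrt n$. The two pencils become, for $j=0$ and $j=1$ respectively,
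\[
N_j(z)=\begin{bmatrix}M'(z)&b^{(j)}(z)\\0&\ell(z)L_j\end{bmatrix},\qquad b^{(j)}(z)=b+j(z_1b'+z_2b'').
\]
Before reweighting we can realize them on one probability space, where $M',b,b',b''$ are standard Gaussian and independent of each other and of $L_1$. Moreover $L_j\to I_4$ in every $L^q$.

Let $\Pi$ be a $3\times(n+1)$ matrix with orthonormal rows and $\Pi M'(x)=0$. Up to constants, the two weights are
\[
\det\big(M'(x)^*M'(x)\big)\,w_j,\qquad
w_j=\left|\det\begin{bmatrix}\Pi\, b^{(j)}(x)\\(0,0,\bar u)L_j\end{bmatrix}\right|^2 .
\]
Let $\mathbb Q$ be the law reweighted by the first factor alone. Under $\mathbb Q$, the $w_j$ are bounded in $L^2$, $\E w_0=6$ and $\E|w_1-w_0|\to0$. It remains to show that the values of $\Xi(\varphi)$ for $N_0(\zeta/\sqrt n)$ and $N_1(\zeta/\sqrt n)$ differ by $o(1)$ in $\mathbb Q$-probability.

The Gram determinant is the product of the squared distances of each column of $M'(x)$ from the span of its predecessors. When that span has codimension $m$, the squared distance has the deterministic conditional mean $m(1+y^2)$ and variance $O(m)$. So under $\mathbb Q$ the successive columns have densities $w$ as in the last sentence of Lemma \ref{L5}. Apply that lemma to the transposes of the first $n+1-s$ columns, with $s$ fixed and $\Omega$ containing the support of $\varphi$. Outside an event of probability $O(s^{-1/3})$, these columns are independent throughout $\Omega$, and their annihilator is spanned by the rows of a bounded $s\times(n+1)$ matrix $\Psi(\zeta)=\Phi(\zeta)^T$. The eigenvalues of $N_j$ are then those of the $(s+2)\times(s+1)$ matrix
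\[
\begin{bmatrix}\Psi(\zeta)M''(z)&\Psi(\zeta)b^{(j)}(z)\\0&\sqrt n\,\ell(z)L_j\end{bmatrix},\qquad z=\zeta/\sqrt n,
\]
where $M''$ consists of the last $s-3$ columns of $M'$. The conditional density of $M''$ is bounded in $L^2$ for fixed $s$, so in proving convergence in probability we may take $M''$ to be standard.

These two reduced matrices are tight and their difference tends to $0$. In any joint subsequential limit they therefore coincide. The upper block of the limit is $A+Y(\zeta)$, with $A$ a standard Gaussian matrix independent of $Y$, because $PT=0$. The lower block is deterministic and has rank two except at $(\pm i\eta,0)$. At those two points its kernel has dimension $s$, so almost surely they are not eigenvalues. Elsewhere (R2) applies with $t=A$: varying the eigenvector gives the lower coordinates, and varying $A$ gives the upper ones. The limit is thus regular, and (R1) shows that the two values of $\Xi(\varphi)$ differ by $o(1)$ in probability. Now let $s\to\infty$.

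Since the eigenvalues of $G_{n+2}(\zeta/\sqrt n)$ converge to $\Xi_{2,\R}$, this completes the proof of Proposition \ref{P7}. \qed

\subsection{Proof of Theorem \ref{T2}}
We follow Mecke's argument \cite{Me67}. Let $\mathcal L_n(t)=\E e^{-t\Xi(\varphi)}$ for $G_n(\zeta/\sqrt n)$, and let $\mathcal L(t)$ be its limit. Put $\varphi^\sharp(\zeta)=\varphi(\zeta)+\varphi(\bar\zeta)$ if $\K=\R$ and $\zeta$ is nonreal, and $\varphi^\sharp(\zeta)=\varphi(\zeta)$ otherwise. Let $\nu_n$ be the mean measure of the scaled eigenvalues, and let $\E^!_{n,\zeta}$ refer to the process in Proposition \ref{P7}. By (\ref{KR}),
\[
1-\mathcal L_n(t)=\int_0^tdr\int\nu_n(d\zeta)\,\varphi(\zeta)e^{-r\varphi^\sharp(\zeta)}\ \E^!_{n,\zeta}\,e^{-r\Xi(\varphi)} .
\]
By (\ref{dens}) and (\ref{densc}), the densities of $\nu_n$ converge boundedly. The limit measure $\nu$ has density $1/\pi^2$ on $\C^2$ and, if $\K=\R$, an additional part of density $1/(2\pi)$ on $\R^2$. Proposition \ref{P7} and dominated convergence give
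\[
1-\mathcal L(t)=\int_0^t\mathcal L(r)\Big(\int\varphi\,e^{-r\varphi^\sharp}d\nu\Big)dr .
\]
For $\K=\C$ the solution satisfies $-\log\mathcal L(1)=\pi^{-2}\int_{\C^2}(1-e^{-\varphi})$. For $\K=\R$, symmetrizing under conjugation gives
\[
-\log\mathcal L(1)=\frac1{2\pi}\int_{\R^2}\big(1-e^{-\varphi}\big)
+\frac1{\pi^2}\int_{\operatorname{Im}\zeta_1>0}\big(1-e^{-\varphi(\zeta)-\varphi(\bar\zeta)}\big).
\]
These are the Laplace functionals of the processes in Theorem \ref{T2}. \qed

\section{The two point function in $d$ variables}
Here $\K=\C$, $n\ge2$ and $m=n+d-1$. We begin with a Gaussian average. Let $J_1,J_2$ be $m\times m$ matrices with columns $a_i$ and $\sqrt{c_i}\,a_i+\sqrt{1-c_i}\,b_i$ respectively, where all the $a_i,b_i$ are independent and standard. Then
\begin{equation}\label{dd}
\E|\det J_1|^2|\det J_2|^2=m!\,(m+1)!\int_0^1\prod_{i=1}^m\big(1-s(1-c_i)\big)\,ds .
\end{equation}
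To see this, expand $\det J_2$ by multilinearity. Cross terms vanish by the phase invariance of the $b_i$. By Gram--Schmidt, a term with $k$ of the $a_i$ and $m-k$ of the $b_i$ contributes its coefficient times
\[
(m-k)!^2\prod_{i=0}^{k-1}(m-i)(m-i+1)=m!\,(m+1)!\int_0^1(1-s)^{m-k}ds ,
\]
and summing gives (\ref{dd}).

In homogeneous coordinates, each row of the pencil is a standard Gaussian linear form on $\C^{d+1}\otimes\C^n$. A solution is a unit tensor $x\otimes v$ on which all $m$ forms vanish. By (\ref{KR}), solutions have density $m!/\pi^m$ on $\C P^d\times\C P^{n-1}$. Take two such tensors, and put $|x^*x'|^2=1-q$ and $|v^*v'|^2=t$. For independent uniform $v,v'$, the variable $t$ has density $(n-1)(1-t)^{n-2}$. The joint density at zero of the $2m$ values is $\pi^{-2m}(1-(1-q)t)^{-m}$.

Let $E=\operatorname{span}(x,x')$ and $F=\operatorname{span}(v,v')$. Given that the $2m$ values vanish, the columns of the two Jacobians split into three independent groups.
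\begin{itemize}
\item The $n-2$ columns from $x\otimes F^\perp$ are paired with those from $x'\otimes F^\perp$, with $c_i=1-q$.
\item The $d-1$ columns from $E^\perp\otimes v$ are paired with those from $E^\perp\otimes v'$, with $c_i=t$.
\item The last two columns of each Jacobian come from a basis of the same plane, the orthogonal complement of $x\otimes v$ and $x'\otimes v'$ in $E\otimes F$. So they have $c_i=1$ after a change of basis. Each of the two bases has Gram determinant $q(1-t)/(1-(1-q)t)$.
\end{itemize}
Insert (\ref{dd}) in the two point Kac--Rice formula, divide by $(m!/\pi^m)^2$, and substitute $y=t/(1-t)$. This gives the exact result
\begin{equation}\label{exact}
\frac{\rho_{(2)}}{\rho_{(1)}\rho_{(1)}}=(n-1)(n+d)\,q^2\int_0^\infty\!\!\int_0^1
\frac{(1+y-s)^{d-1}(1-qs)^{n-2}}{(1+qy)^{n+d+1}}\,ds\,dy .
\end{equation}

In Theorem \ref{T3} we have $nq\to r^2$. With $P(w)=w^{d-1}$, dominated convergence gives the limit
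\[
r^4\int_0^\infty\!\!\int_0^1P(1+y-s)\,e^{-r^2(y+s)}\,ds\,dy .
\]
The operator $\partial_y+\partial_s$ annihilates $P(1+y-s)$, so this integral reduces to boundary terms. They add up to
\[
\frac{r^2}2\int_0^\infty\Big(P(1+y)+P(1-y)-e^{-r^2}\big(P(y)+P(-y)\big)\Big)e^{-r^2y}\,dy,
\]
which is (\ref{gd}). This proves Theorem \ref{T3}. \qed

There are two simple checks on (\ref{exact}). For $d=1$ it equals $1-(1-q)^{n-1}$, as required by the determinantal structure in \cite{Kr09}. For $d=2$ it equals
\[
1-\frac{1-(1-q)^n}{nq}+\frac{1-(1-q)^{n-1}}{(n+1)q}.
\]
The average of this against $2q\,dq$ is $1-2/(n(n+1))$, in agreement with the total number $n(n+1)/2$ of eigenvalues.

\section{Conclusion}
Let the coefficients in (\ref{kac}) be real, centred and nonconstant, with all moments finite. For $N<\infty$ the hypotheses of Section 2.1 hold at every point, and for $N=\infty$ they hold throughout the unit bidisc. Real points give $\K=\R$ and nonreal points give $\K=\C$. For $N=\infty$ the kernel $k(z,w)$ is proportional to $(1-z_1\bar w_1)^{-1}(1-z_2\bar w_2)^{-1}$. Theorems \ref{T1} and \ref{T2} then say that the real and the nonreal eigenvalues are locally independent Poisson processes, the latter up to conjugation, with densities
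\[
\rho^{\rm r}(x)=\frac n{2\pi(1-x_1^2)(1-x_2^2)},\qquad
\rho^{\rm c}(z)=\frac{n^2}{\pi^2(1-|z_1|^2)^2(1-|z_2|^2)^2}.
\]
In one variable the Pfaffian of \cite{Fo10} couples real zeros with real, real with complex, and complex with complex, and the complex density vanishes on the real axis. None of these effects is present in $\Xi_{2,\R}$.

The same holds for truncations. Let $U_0,U_1,U_2$ be disjoint $(n+1)\times n$ blocks in the first $n$ columns of a Haar orthogonal matrix of any size at least $3(n+1)$. These columns have the law of $\Gamma(\Gamma^T\Gamma)^{-1/2}$ with $\Gamma$ Gaussian, so $U_0+z_1U_1+z_2U_2$ has the same eigenvalue law as $G_n$. For example, the probability that it has no real eigenvalue within $r/\sqrt n$ of the origin tends to $e^{-r^2/2}$.

Theorem \ref{T3} shows that two variables are exceptional. We have
\[
g_1=1-e^{-r^2},\qquad g_2=1,\qquad g_3=1+\frac{2(1-e^{-r^2})}{r^4},\qquad g_4=1+\frac6{r^4},
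\]
and $g_d>1$ at all distances for $d\ge3$.

Our limit theorems are local, and they leave open how far the Poisson law extends. By (\ref{dens}), the real two parameter pencil has exactly $n$ real eigenvalues on average. The Poisson law suggests that, when $n(n+1)/2$ is even, it has none with probability $e^{-n+o(n)}$. This would be the analogue of the persistence exponent of the Kac polynomial, and we have not proved it.

\begin{thebibliography}{99}\small
\bibitem{AW09} J.-M. Aza\"\i s and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.
\bibitem{BCLM26} T. Bayraktar, D. Coman, B. Liu and G. Marinescu, Asymptotic expansion of induced Grassmannian Chern forms and distribution of random degeneracy sets, arXiv:2607.11489.
\bibitem{BSZ00} P. Bleher, B. Shiffman and S. Zelditch, Universality and scaling of correlations between zeros on complex manifolds, Invent. Math. \textbf{142} (2000), 351--395.
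\bibitem{BSZ01} P. Bleher, B. Shiffman and S. Zelditch, Correlations between zeros and supersymmetry, Comm. Math. Phys. \textbf{224} (2001), 255--269.
\bibitem{BSS07} J. Borcea, B. Shapiro and M. Shapiro, On eigenvalues of rectangular matrices, arXiv:0711.3609.
\bibitem{BCG22} C. Bordenave, D. Chafa\"\i\ and D. Garc\'\i a-Zelada, Convergence of the spectral radius of a random matrix through its characteristic polynomial, Probab. Theory Related Fields \textbf{182} (2022), 1163--1181.
\bibitem{BER24} P. Breiding, S. Eggleston and A. Rosana, Typical ranks of random order-three tensors, arXiv:2407.08371.
\bibitem{Ei05} D. Eisenbud, \emph{The geometry of syzygies}, Springer, 2005.
\bibitem{FBKSZ12} J. Fischmann, W. Bruzda, B. A. Khoruzhenko, H.-J. Sommers and K. \.Zyczkowski, Induced Ginibre ensemble of random matrices and quantum operations, J. Phys. A \textbf{45} (2012), 075203.
\bibitem{FTZ22} W. FitzGerald, R. Tribe and O. Zaboronski, Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems, Ann. Probab. \textbf{50} (2022), 2409--2474.
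\bibitem{Fo10} P. J. Forrester, The limiting Kac random polynomial and truncated random orthogonal matrices, J. Stat. Mech. (2010), P12018.
\bibitem{FM12} P. J. Forrester and A. Mays, Pfaffian point process for the Gaussian real generalised eigenvalue problem, Probab. Theory Related Fields \textbf{154} (2012), 1--47.
\bibitem{HKP22} M. E. Hochstenbach, T. Ko\v sir and B. Plestenjak, Numerical methods for rectangular multiparameter eigenvalue problems, with applications to finding optimal ARMA and LTI models, arXiv:2212.01867.
\bibitem{KSZ10} B. A. Khoruzhenko, H.-J. Sommers and K. \.Zyczkowski, Truncations of random orthogonal matrices, Phys. Rev. E \textbf{82} (2010), 040106.
\bibitem{Kr09} M. Krishnapur, From random matrices to random analytic functions, Ann. Probab. \textbf{37} (2009), 314--346.
\bibitem{MO23} A. Maltsev and M. Osman, Bulk universality for complex non-Hermitian matrices with independent and identically distributed entries, arXiv:2310.11429.
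\bibitem{MS13} S. Matsumoto and T. Shirai, Correlation functions for zeros of a Gaussian power series and Pfaffians, Electron. J. Probab. \textbf{18} (2013), no. 49.
\bibitem{Me67} J. Mecke, Station\"are zuf\"allige Ma\ss e auf lokalkompakten Abelschen Gruppen, Z. Wahrsch. Verw. Gebiete \textbf{9} (1967), 36--58.
\bibitem{PV05} Y. Peres and B. Vir\'ag, Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process, Acta Math. \textbf{194} (2005), 1--35.
\bibitem{PS18} M. Poplavskyi and G. Schehr, Exact persistence exponent for the 2D-diffusion equation and related Kac polynomials, Phys. Rev. Lett. \textbf{121} (2018), 150601.
\bibitem{RR09} J. A. Ram\'\i rez and B. Rider, Diffusion at the random matrix hard edge, Comm. Math. Phys. \textbf{288} (2009), 887--906.
\bibitem{TV10} T. Tao and V. Vu, Random matrices: the distribution of the smallest singular values, Geom. Funct. Anal. \textbf{20} (2010), 260--297.
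\bibitem{TV15} T. Tao and V. Vu, Random matrices: universality of local spectral statistics of non-Hermitian matrices, Ann. Probab. \textbf{43} (2015), 782--874.
\end{thebibliography}

\end{document}
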